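\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\dto}{\xrightarrow{\,d\,}}

\title{Exact asymptotics for critical first-passage percolation\\ on the triangular lattice with arbitrary passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider site first-passage percolation on the triangular lattice, where the distribution function $F$ of the passage times satisfies $F(0)=1/2$ and is otherwise arbitrary. Let $b_{0,n}$ be the passage time from the origin to a half-plane at distance $n$, and let $M(n)=\int_1^nF^{-1}(\frac12+\frac14r^{-3/4})\,dr/r$. We prove that $b_{0,n}/M(n)\to1/(2\sqrt3\pi)$ almost surely whenever $M(n)\to\infty$, and that $Eb_{0,n}=M(n)/(2\sqrt3\pi)+O(1)$ whenever the passage times are integrable. The difference $b_{0,n}-M(n)/(2\sqrt3\pi)$ either converges almost surely, or obeys a central limit theorem and a law of the iterated logarithm with explicit normalization. Point to point passage times are treated as well. This answers a question of Damron, Hanson and Lam and proves a conjecture of Yao. The bounded error comes from a discrete holomorphic observable that counts the loops around a site.
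\end{abstract}

\section{Introduction}

First-passage percolation (FPP) goes back to Hammersley and Welsh \cite{HW}, and its classical theory can be found in \cite{K86}. We work with the site model on the triangular lattice $\mathbb T$, whose set of sites is $\mathbb V=\mathbb Z+e^{i\pi/3}\mathbb Z\subset\mathbb C$. The sites carry i.i.d.\ passage times $t(v)\ge0$ with distribution function $F$. The \textbf{passage time} of a path is the sum of $t(v)$ over its sites, endpoints included, and $T(A,B)$ is the infimum of this sum over paths from $A$ to $B$. Let $B(x,r)$ and $\partial B(x,r)$ be the ball and the sphere for the graph distance $d$; we omit $x$ when $x=0$. Put
\[
a_{0,n}:=T(0,n),\qquad b_{0,n}:=T(0,\{v:\operatorname{Re}v\ge n\}),\qquad T_n:=T(0,\partial B(n)).
\]
These quantities grow linearly exactly when $F(0)<1/2$ \cite{K86}. Our subject is the \textbf{critical} case
\begin{equation}\label{crit}
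F(0)=\tfrac12 .
\end{equation}

The best understood example is the Bernoulli one, where $t(v)\in\{0,1\}$. Its mean passage times are of order $\log n$ \cite{CCD}, and Kesten and Zhang \cite{KZ} proved a central limit theorem (CLT) with implicit centering and scaling. Yao \cite{Y14} showed that $b_{0,n}/\log n$ converges almost surely, and that $a_{0,n}/\log n$ converges in probability to twice the same limit. Using the law of the conformal radii of CLE$_6$ \cite{SSW}, he then proved in \cite{Y18} that $Eb_{0,n}\sim\mu\log n$ and $\Var b_{0,n}\sim\sigma^2\log n$, where
\[
\mu:=\frac1{2\sqrt3\pi},\qquad \sigma^2:=\frac2{3\sqrt3\pi}-\frac1{2\pi^2}.
\]
The error in the mean was only known to be $o(\log n)$, and Yao conjectured in \cite[Section 1.1]{Y19} that the CLT holds with the explicit centering $\mu\log n$.

For general $F$, let $F^{-1}(u):=\inf\{x:F(x)\ge u\}$ and
\[
G(x):=\sum_{2\le k\le x}F^{-1}(\tfrac12+2^{-k}).
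\]
Damron, Lam and Wang \cite{DLW}, working on $\mathbb Z^2$ under moment assumptions, showed that the mean passage time to distance $n$ is comparable to $G(\log n)$. They also found the order of the variance and proved a CLT with implicit normalization. On $\mathbb T$, Damron, Hanson and Lam \cite{DHL} proved that $T_n/\log n\to\mu I$ almost surely, where $I:=\inf\{x>0:F(x)>1/2\}$, together with the analogous result for the variance. When $I=0$ this does not give the rate of growth, and they asked whether $T_n/G(\log n)$ has a limit in that case.

We determine the growth and the fluctuations for every $F$ satisfying \eqref{crit}. Define
\[
Q(r):=F^{-1}\Bigl(\frac12+\frac14r^{-3/4}\Bigr),\qquad M(n):=\int_1^nQ(r)\frac{dr}r,\qquad V(n):=\int_1^nQ(r)^2\frac{dr}r .
\]
The factor $1/4$ is a convenience; changing it alters $M$ and $V$ by bounded amounts.

\begin{theorem}\label{main}
Assume \eqref{crit}. The following hold as $n\to\infty$.
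\begin{enumerate}
\item[(i)] If $M(\infty)=\infty$, then
\[
\frac{b_{0,n}}{M(n)}\to\mu\ \text{ a.s.},\qquad \frac{a_{0,n}}{M(n)}\to2\mu\ \text{ in probability},\qquad \liminf\frac{a_{0,n}}{M(n)}=\mu\ \text{ a.s.}
\]
\item[(ii)] If $Et(v)<\infty$, then
\[
Eb_{0,n}=\mu M(n)+O(1),\qquad Ea_{0,n}=2\mu M(n)+O(1).
\]
\item[(iii)] If $V(\infty)=\infty$, then
\[
\frac{b_{0,n}-\mu M(n)}{\sqrt{\sigma^2V(n)}}\dto N(0,1),\qquad \frac{a_{0,n}-2\mu M(n)}{\sqrt{2\sigma^2V(n)}}\dto N(0,1),
\]
and
\[
\limsup\frac{\pm(b_{0,n}-\mu M(n))}{\sqrt{2\sigma^2V(n)\log\log V(n)}}=1\quad\text{a.s.}
\]
If also $Et(v)^2<\infty$, then $\Var b_{0,n}\sim\sigma^2V(n)$ and $\Var a_{0,n}\sim2\sigma^2V(n)$.
\item[(iv)] If $V(\infty)<\infty$, then $b_{0,n}-\mu M(n)$ converges a.s.\ to a finite random variable $Z$, and $a_{0,n}-2\mu M(n)$ converges in distribution to the sum of two independent copies of $Z$.
\end{enumerate}
Every statement about $b_{0,n}$ also holds for any random variables lying between $T_{\lceil n/2\rceil}$ and $T_{2n}$.
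\end{theorem}

\begin{remark}
Moments of $t(v)$ are assumed only in the statements about means and variances, where they are necessary because $b_{0,n}\ge t(0)$. In the Bernoulli case $M(n)=V(n)=\log n$, so (iii) proves Yao's conjecture, and (ii) reduces the error in the mean from $o(\log n)$ to $O(1)$.
\end{remark}

\begin{remark}
A change of variables gives $M(n)=\frac43(\log2)\,G(\frac34\log_2n)+O(1)$. Hence, whenever $G(\infty)=\infty$,
\[
\frac{T_n}{G(\frac34\log_2n)}\to\frac{2\log2}{3\sqrt3\pi}\quad\text{a.s.}
\]
So the limit asked for in \cite{DHL} always exists once the sum is cut off at $\frac34\log_2n$. With the cutoff $\log n$ used there, it exists if and only if $G(\lambda x)/G(x)$ converges, where $\lambda=3/(4\log2)$, or $\lambda=3/4$ if the logarithm is taken to base $2$. This can fail. Let $k_i=2^{2^i}$ and choose a bounded law with $F^{-1}(\frac12+2^{-k})=1/i!$ for $k_{i-1}<k\le k_i$. The mean and the variance then diverge and are $o(\log n)$, but the ratio tends to $\lambda$ along $x=k_i/2$ and to $1$ along $x=2k_i$.
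\end{remark}

\begin{remark}
Suppose that $F(x)=\frac12+\exp(-x^{-\beta})$ for small $x>0$. If $\beta>1$, then $b_{0,n}\sim\mu(\frac43)^{1/\beta}\frac\beta{\beta-1}(\log n)^{1-1/\beta}$ a.s., and case (iii) occurs exactly when $\beta\ge2$. If $\beta=1$, then $b_{0,n}-\frac2{3\sqrt3\pi}\log\log n$ converges a.s.
\end{remark}

\begin{remark}
We obtain the variance only to leading order, and we prove nothing for bond FPP on $\mathbb Z^2$. Convergence to CLE$_6$ on $\mathbb Z^2$ was recently announced in \cite{OAI}, but Lemma \ref{mean} and the sharp four-arm estimate used below are specific to $\mathbb T$.
\end{remark}

\noindent\emph{Idea of the Proof.} The Bernoulli passage time counts disjoint closed circuits around the origin. We show that, for general $F$, crossing a circuit of radius $r$ costs $Q(r)$, up to errors that are summable over the scales (Lemma \ref{compare}). The lower bound follows by slicing the passage times into Bernoulli layers and using a near-critical estimate in the manner of \cite{Y19}. For the upper bound we reroute a Bernoulli geodesic through cheap sites, as was done in \cite{DHL} with tools from \cite{KSZ}. Here the rerouting must work down to the correlation length, which is the purpose of Lemma \ref{link}. The bounded error in the mean comes from an observable built on the loop configurations with disorders of Khristoforov and Smirnov \cite{KS} (Lemma \ref{mean}); see \cite{HS} for an earlier use of discrete holomorphicity to count clusters. The fluctuations are handled by a martingale approximation, an approach that originates in \cite{KZ}.

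We write $c$ and $C$ for positive constants whose values may vary between occurrences. They are absolute in Lemmas \ref{count}--\ref{link}, and may depend on $F$ afterwards. Constants in bounds on $\|\cdot\|_q$, the $L^q$ norm, may depend on $q$.

\section{Preliminary results}

\subsection{Notation and percolation estimates}

Let the \textbf{labels} $\omega_v$ be i.i.d.\ uniform on $(0,1)$, and set $t(v)=F^{-1}(\omega_v)$. A site is \textbf{$p$-open} if $\omega_v\le p$, and \textbf{$p$-closed} otherwise. We drop the prefix when $p=1/2$, so the open sites are those with $t(v)=0$. We identify sites with the hexagons of the dual lattice. Put
\[
A(x;r,R):=B(x,R)\setminus B(x,r),\qquad A(r,R):=A(0;r,R),
\]
and let $A_0:=B(1)$ and $A_k:=A(2^{k-1},2^k)$ for $k\ge1$. An \textbf{arm} is an open or a closed path crossing an annulus.

We use the RSW, FKG and BK inequalities freely, as well as separation and quasi-multiplicativity of arms; see \cite[Section 4]{N}. The following bounds hold uniformly for annuli with radii $1\le r\le R$.
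\begin{enumerate}
\item[(P1)] One arm has probability at most $C(r/R)^c$.
\item[(P2)] Four alternating arms have probability comparable to $(r/R)^{5/4}$ \cite{DGLZ}. The upper bound remains true at a parameter $p\in[\frac12,\frac34]$ if $R\le(p-\frac12)^{-4/3}$. This follows from \cite{DGLZ} and Kesten's near-critical estimates \cite{K87}, \cite[Theorem 27]{N}.
\item[(P3)] Six alternating arms have probability at most $C(r/R)^{2+c}$. In a half-plane, two disjoint arms have probability at most $Cr/R$, and three have probability at most $C(r/R)^2$ \cite[Section 5]{N}.
\item[(P4)] Four disjoint closed arms have probability at most $C(r/R)^{5/4+c}$. This follows from (P2) and \cite{BN}; see \cite[Section 2]{Y19} for the uniform formulation.
\end{enumerate}

Unless stated otherwise, a \textbf{circuit} surrounds $0$, and $\{0\}$ counts as a circuit. Let $c_n^p$ be the least number of $p$-closed sites on a path in $B(n)$ from $0$ to $\partial B(n)$. Call the minimizing paths \textbf{geodesics} for $c_n^p$, and let $c_n:=c_n^{1/2}$. By \cite[(2.39)]{KZ} or \cite[Proposition 2.4]{Y18},
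\begin{equation}\label{dual}
c_n^p=\text{the maximal number of disjoint $p$-closed circuits in }B(n).
\end{equation}
Hence each circuit of a maximal family meets a geodesic in exactly one site, and these are all the $p$-closed sites of the geodesic.

Let $N_k$ be the maximal number of disjoint closed circuits that meet $A_k$. Put $\Delta_0:=c_1$ and $\Delta_k:=c_{2^k}-c_{2^{k-1}}$ for $k\geq1$. By \eqref{dual}, $0\le\Delta_k\le N_k$.

\begin{lemma}\label{count}
For all $k,j\ge0$ we have $P(N_k\ge j)\le e^{-cj}$.
\end{lemma}
\begin{proof}
With probability at least $c$, there are open circuits in $A_{k-1}$ and $A_{k+1}$ joined by an open path. (For small $k$, ask instead that $B(2^{k+1})$ be open.) Then $N_k=0$. The BK inequality gives the claim.
\end{proof}

Define
\[
p_k:=\frac12+\frac14\,2^{-3k/4},\qquad w_k:=F^{-1}(p_k)=Q(2^k),\qquad V_K:=\sum_{k=0}^Kw_k^2,\qquad S_K:=\sum_{k=0}^Kw_k\Delta_k .
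\]
The sequence $(w_k)$ is positive and nonincreasing. For a sequence $\xi=(\xi_j)$ and $J\le K$, write
\[
[\xi]_{J,K}:=\sum_{j=J}^{K-1}(w_j-w_{j+1})\xi_j+w_K\xi_K,\qquad [\xi]_K:=[\xi]_{0,K}.
\]
The coefficients are nonnegative and add up to $w_J$. Summation by parts gives $S_K=[(c_{2^j})_j]_K$.

Call a sequence of random variables \textbf{tame} if it is bounded in $L^q$ for every $q<\infty$. If $\xi$ is tame, then $\xi_K=O(K^{1/4})$ a.s.\ by the Borel--Cantelli lemma. Since $Kw_K^2\le V_K$, we obtain
\begin{equation}\label{tame}
\sum_{j\ge0}(w_j-w_{j+1})|\xi_j|\in\bigcap_{q<\infty}L^q,\qquad w_K\xi_K=O\bigl(K^{-1/4}V_K^{1/2}\bigr)\ \text{ a.s.}
\end{equation}
In particular, almost surely, $[\xi]_K=o(V_K^{1/2})$ if $V_\infty=\infty$, and $[\xi]_K$ converges if $V_\infty<\infty$.

\subsection{The Bernoulli mean}

\begin{lemma}\label{mean}
For all $n\ge1$ we have $|Ec_n-\mu\log n|\le C$.
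\end{lemma}

\begin{proof}
\emph{Step 1: the observable.} Let $n\ge2$, and let $\mathcal P$ be the regular hexagon formed by the triangles of $\mathbb T$ with vertices in $B(n)$. Join the center of each of these triangles to the midpoints of its three sides. This gives a connected planar graph $\mathcal G$ whose bounded faces are the hexagons of the sites of $B(n-1)$.

Fix a midpoint $u\in\partial\mathcal P$. For a vertex $z$ of $\mathcal G$, let $\mathcal X_z$ be the family of edge sets whose vertices of odd degree are exactly $u$ and $z$ (none if $z=u$). Each $\mathcal X_z$ is a coset of the cycle space, so it has $2^{|B(n-1)|}$ elements. Let $E_z$ denote the uniform average over $\mathcal X_z$.

If $z$ is a midpoint, each $\xi\in\mathcal X_z$ is a disjoint union of simple loops and a simple path from $u$ to $z$, which is trivial if $z=u$. Let $\mathcal N(\xi)$ be the number of its loops that surround $0$, and let $W(\xi)$ be the increment of the argument, seen from $0$, along its path. Define
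\[
f(z):=\log|z|+E_z\bigl[-2\sqrt3\pi\,\mathcal N+iW\bigr].
\]

\emph{Step 2: a local relation.} Take a triangle of $\mathcal P$ that does not have $0$ as a vertex. Let $v$ be its center and $z_1,z_2,z_3$ its midpoints in counterclockwise order, and let $h_k$ be the edge $vz_k$. The map $\xi\mapsto\xi_k:=\xi\triangle\{h_k\}$ is a bijection from $\mathcal X_v$ to $\mathcal X_{z_k}$.

In $\xi\in\mathcal X_v$, the vertex $v$ has degree $1$ or $3$. Thus $\xi$ consists of a simple path from $u$ to $v$ and of loops, one of which is attached to the path at $v$ if the degree is $3$. Let $W_0$ be the increment of the argument along this path. Let $\mathcal N_0$ count the loops that surround $0$ and avoid $v$. Define $\varepsilon_k(\xi)$ by
\[
-2\sqrt3\pi\,\mathcal N(\xi_k)+iW(\xi_k)=-2\sqrt3\pi\,\mathcal N_0+iW_0+i\arg(z_k/v)+\varepsilon_k(\xi).
\]
Then $\varepsilon_k=0$ for all $k$, unless $v$ lies on a loop surrounding $0$.

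In that case, relabel cyclically so that the path arrives through $h_1$. The path starts on $\partial\mathcal P$, so it lies outside the loop. Therefore leaving $v$ through $h_2$ traverses the loop counterclockwise. In $\xi_1$ the loop is detached from the path and is counted by $\mathcal N$. In $\xi_2$ the path runs clockwise around it, and in $\xi_3$ counterclockwise. Hence
\[
(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(-2\sqrt3\pi,\,-2\pi i,\,2\pi i).
\]
With $\tau=e^{2\pi i/3}$ we have $\tau^2-\tau=-i\sqrt3$, so $\varepsilon_1+\tau\varepsilon_2+\tau^2\varepsilon_3=0$. Averaging over $\mathcal X_v$, we find a number $\alpha_v$ such that
\begin{equation}\label{holo}
f(z_k)=\alpha_v+\log(z_k/v)+e_k,\qquad \sum_{k=1}^3(z_k-v)e_k=0,
\end{equation}
where $e_k:=E_v\varepsilon_k$.

We claim that $|e_k|\le C|v|^{-c}$. It suffices to bound, for each $k$, the probability that a uniform element of $\mathcal X_{z_k}$ has a loop through $v$ that surrounds $0$. Given the path, the loops are uniform among the even subgraphs that avoid it. They are therefore the interfaces of critical percolation in which $\partial B(n)$ and the vertices of all triangles visited by the path are declared open. A loop through $v$ around $0$ has diameter at least $|v|$ and is bordered by a connected set of closed sites. The claim follows from (P1).

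\emph{Step 3: summation.} Orient the triangle counterclockwise, and let the side with midpoint $z_k$ run from $x_k$ to $y_k$. We have
\[
\sum_k\log\frac{y_k}{x_k}=0,\qquad \log\frac{y_k}{x_k}=2\sqrt3\,i\,\frac{z_k-v}v+O(|v|^{-2}),\qquad \log\frac{z_k}v=\frac{z_k-v}v+O(|v|^{-2}).
\]
Also $\sum_k(z_k-v)^2=0$. With \eqref{holo}, these relations give
\[
\Bigl|\sum_{k=1}^3f(z_k)\log\frac{y_k}{x_k}\Bigr|\le C|v|^{-2-c}.
\]
The right side is summable over all triangles of the plane. Sum over the triangles of $\mathcal P$ that do not have $0$ as a vertex. Interior sides cancel, and we get
\begin{equation}\label{cauchy}
\sum_{(x,y)\subset\partial\mathcal P}f\Bigl(\frac{x+y}2\Bigr)\log\frac yx=\frac{i\pi}3\sum_{z}f(z)+O(1).
\end{equation}
On the left, $\partial\mathcal P$ is traversed counterclockwise. On the right, $z$ ranges over the midpoints of the six bonds of $\partial B(1)$.

\emph{Step 4: boundary values.} For these six midpoints, $\mathcal N\le1$. Indeed, no loop surrounds $z$, so a loop around $0$ must pass through the center of the triangle between $0$ and $z$. Thus $\operatorname{Re}f(z)=O(1)$, and the right side of \eqref{cauchy} has bounded imaginary part.

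Now let $z\in\partial\mathcal P$. Closing the path with an arc of $\partial\mathcal P$ shows that $|W|\le4\pi$. The elements of $\mathcal X_z$ are the interfaces of the colorings of $B(n-1)$ when one arc of $\partial B(n)$ between $u$ and $z$ is open and the other is closed. At most one loop around $0$ borders a site of $\partial B(n)$, and the remaining loops do not depend on the boundary colors. So $|E_z\mathcal N-E_u\mathcal N|\le1$, where $E_u$ corresponds to an open boundary.

Moreover, $E_u\mathcal N=Ec_{n-1}$ by the color switching of \cite[Proposition 2.4]{Y18}, which we recall. Peel $B(n-1)$ by repeatedly taking the outermost closed circuit inside the previous one; by \eqref{dual}, this takes $c_{n-1}$ steps. If we look for closed and open circuits in turn, the peeling takes $\mathcal N$ steps. The sites inside an outermost circuit are unexplored, so the two numbers have the same law.

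Hence $f=\log n-2\sqrt3\pi Ec_{n-1}+O(1)$ on $\partial\mathcal P$. Along $\partial\mathcal P$ we have $\sum\log(y/x)=2\pi i$ and $\sum|\log(y/x)|\le C$. Taking imaginary parts in \eqref{cauchy} yields $\log n-2\sqrt3\pi Ec_{n-1}=O(1)$.
\end{proof}

\subsection{Below and above the correlation length}

The next lemma is a higher moment version of an estimate of Yao, and its proof follows \cite[Section 3.2]{Y19}.

\begin{lemma}\label{near}
The sequence $X_j:=c_{2^j}-c_{2^j}^{p_j}\ge0$ is tame.
\end{lemma}

\begin{proof}
Let $n\le2^j$ and $p\in[\frac12,p_j]$. Suppose that changing the state of $v\in B(n)$ changes $c_n^p$, and declare $v$ to be $p$-closed. Then $v$ lies on a geodesic $\gamma$ and on a circuit $\Gamma$ of a maximal family. Let $h:=1+\min\{d(0,v),n-d(0,v)\}$, and let $s$ be the distance from $v$ to the nearest other $p$-closed site of $\gamma$.

Together, $\gamma$ and $\Gamma$ provide four alternating arms around $v$ up to distance $\min(s,h/2)-1$. If $s<h/2$, then $\Gamma$ and the circuit through that other site provide four disjoint $p$-closed arms from distance $s$ to $h/2$. By (P2) and (P4), summing over the dyadic scale of $s$, the probability of these events is at most
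\[
C\sum_{2^i\le h}2^{-5i/4}(2^i/h)^{5/4+c}\le Ch^{-5/4}.
\]
If $d(0,v)>n/2$, then $\Gamma$ also provides two disjoint closed arms from distance $2h$ to $n/4$, inside a half-plane whose boundary is within distance $h$ of $v$. By (P3), this contributes an independent factor $Ch/n$.

Summing over $v$, the expected number of pivotal sites is at most $C\sum_{h\le n+1}h^{-1/4}\le Cn^{3/4}$. For $n=2^{j-m}$ with $0\le m\le j$, Russo's formula therefore gives
\[
P\bigl(c_n\ne c_n^{p_j}\bigr)\le E\bigl[c_n-c_n^{p_j}\bigr]\le C(p_j-\tfrac12)n^{3/4}\le C2^{-3m/4}.
\]
Since $X_j\le c_n-c_n^{p_j}+N_{j-m+1}+\dots+N_j$, Lemma \ref{count} yields $P(X_j>m^2)\le Ce^{-cm}$. For $m>j$, the same bound follows from $X_j\le N_0+\dots+N_j$.
\end{proof}

A \textbf{$p$-link} is a path of $p$-open sites of which at most one is closed. An annulus is \textbf{$p$-bad} if it has two open arms that are not joined by any $p$-link in the annulus. Otherwise it is \textbf{$p$-good}.

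\begin{lemma}\label{link}
There is $\kappa>0$ such that, for all $j\ge0$ and all powers of two $R\ge r\ge2^j$,
\[
P\bigl(A(r,R)\text{ is $p_j$-bad}\bigr)\le C(r/R)^{2+\kappa}.
\]
\end{lemma}

The proof combines Kesten's scheme for separating arms \cite{K87} with a counting argument of the kind used for the five-arm exponent in \cite{KSZ}.

\begin{proof}
Write $p=p_j$ and $\epsilon=p-\frac12$, and let $\beta(r,R)$ be the probability to be estimated. The concentric subannuli of a bad annulus are bad, so
\begin{equation}\label{submult}
\beta(r,R)\le\beta(r,s)\,\beta(s,R)\qquad(r\le s\le R).
\end{equation}

\emph{Step 1: regular annuli.} Call $A(r,\Lambda r)$ \textbf{regular} if at most four interfaces cross it and their inner endpoints are at mutual distance at least $\eta r$. Six crossing interfaces have probability at most $C\Lambda^{-2-c}$ by (P3).

Suppose that two inner endpoints are within distance $\eta r$. Then either there is an arm from distance $C\eta^{1/4}r$ to $r/2$ around one of the six corners of $B(r)$, or there are three half-plane arms from distance $C\eta r$ to $c\eta^{1/4}r$ around one of $O(1/\eta)$ points on its sides. By (P1) and (P3), this has probability at most $C\eta^c$. We can therefore fix a power of two $\Lambda\ge8$, and then $\eta>0$, so that for all large $r$,
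\begin{equation}\label{irreg}
P\bigl(A(r,\Lambda r)\text{ is not regular}\bigr)\le\tfrac12\Lambda^{-2}.
\end{equation}

Fix $R$ and put $r_i=\Lambda^{-i}R$. Let $i^*$ be the largest $i$ with $r_i\ge C_02^j$, where $C_0$ is a large absolute constant. Let $G_i$ be the event that $A(r_i,R)$ is bad and $A(r_i,r_{i-1})$ is regular. In Steps 2 and 3 we prove that
\begin{equation}\label{sumG}
\sum_{i=2}^{i^*}\Lambda^{2i}P(G_i)\le C.
\end{equation}

\emph{Step 2: resampling.} Put $r=r_i$. Reveal the sites of $\partial B(\Lambda r)$, and the sites bordering those interfaces of $A(r,\Lambda r)$ that have an endpoint on its outer boundary. Let $\Omega\supset B(r)$ be the component of $0$ among the unrevealed sites. This is the usual construction of faces, as in \cite{GPS}. The set $\Omega$ is simply connected, and the color of the sites bordering it changes exactly at the inner endpoints of the crossing interfaces.

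On $G_i$ there are two distinct open crossing clusters, and hence exactly four such endpoints $z_1,\dots,z_4$. They divide $\partial\Omega$ into two open and two closed arcs. Let $\theta$ and $\theta'$ be the connected sets of open sites along the two open arcs. An open path can enter or leave $\Omega$ only through $\theta\cup\theta'$. The two arms that witness badness meet $\theta\cup\theta'$, and they cannot meet the same one of these two sets. Consequently,
\begin{equation}\label{outside}
\begin{gathered}
\text{in $B(R)\setminus\Omega$, both $\theta$ and $\theta'$ are joined to $\partial B(R)$ by open paths,}\\
\text{and no $p$-link joins $\theta$ to $\theta'$.}
\end{gathered}
\end{equation}
Let $G_i'\supset G_i$ be the event that the exploration finds four arcs with $\eta r$-separated endpoints and that \eqref{outside} holds. Condition on $\Omega$ and on the labels outside it, and suppose that $G_i'$ occurs. The labels in $\Omega$ are still independent and uniform. Probabilities in the rest of this step are conditional ones.

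For $y\in B(r/2)$, let $H_y$ be the event that $\frac12<\omega_y\le p$ and that four alternating arms in $\Omega$ join the neighbors of $y$ to the four arcs, with matching colors. For $y\ne y'$,
\begin{equation}\label{moments}
c\epsilon r^{-5/4}\le P(H_y)\le C\epsilon r^{-5/4},\qquad P(H_y\cap H_{y'})\le C\epsilon^2r^{-5/4}d(y,y')^{-5/4}.
\end{equation}
The upper bounds follow from (P2), applied in disjoint annuli.

For the lower bound, extend the configuration in $\Omega$ independently to the whole plane. By (P2) and separation of arms \cite[Theorem 11]{N}, four well separated alternating arms leave $y$ with probability at least $cr^{-5/4}$. By RSW and the generalized FKG inequality \cite[Lemma 13]{N}, the following costs only a further factor depending on $\eta$. We extend the $l$th arm, along its own corridor in $B(r)$, to within distance $\eta r/8$ of $z_l$. We also surround $z_l$ by a circuit of the same color, at distance between $\eta r/8$ and $\eta r/4$. The color is that of the arc following $z_l$ counterclockwise. Some portion of this circuit is a crosscut of $\Omega$ separating $z_l$ from $y$, and the arm meets it. This crosscut separates no other $z_{l'}$ from $y$, because $z_{l'}$ can be reached from $y$ inside $B(r)$ away from the circuit. So it ends on the two arcs adjacent to $z_l$, and one of them has the right color. This proves \eqref{moments}.

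Let $\mathcal Y$ be the set of $y$ for which $H_y$ holds, and let $U=|\mathcal Y|$. Let $U'$ count the ordered pairs in $\mathcal Y$ at distance at most $\delta r$, diagonal included. With $\lambda=\epsilon r^{3/4}$, \eqref{moments} gives
\[
EU\ge c\lambda,\qquad EU^2\le C(\lambda+\lambda^2),\qquad EU'\le C(\lambda+\delta^{3/4}\lambda^2).
\]
If $\operatorname{diam}\mathcal Y\le\delta r$, then $U^2=U'$. Hence
\[
EU\le\bigl(EU^2\bigr)^{1/2}P(\operatorname{diam}\mathcal Y>\delta r)^{1/2}+(EU')^{1/2}.
\]
Fix $\delta$ small, and then $C_0$ large, noting that $\lambda\ge C_0^{3/4}/4$. We obtain
\begin{equation}\label{diam}
P(\operatorname{diam}\mathcal Y>\delta r)\ge c.
\end{equation}

\emph{Step 3: counting.} Consider pairs of distinct open clusters of $B(R/2)$, both of which meet $B(R/4)$ and $\partial B(R/2)$. By RSW and BK, the expected number of such pairs is at most $C$. A \textbf{bridge} of a pair is a site $y\in B(R/2)$ that is adjacent to both clusters and has $\frac12<\omega_y\le p$.

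Let $2\le i\le i^*$ and $r=r_i$. Carry out Step 2 around a center $x\in r\mathbb V\cap B(R/8)$; there are at least $c\Lambda^{2i}$ such centers. Note that $B(x,\Lambda r)\subset B(R/4)$ and $B(R/2)\subset B(x,R)$. By \eqref{diam}, with probability at least $cP(G_i)$ the translate of $G_i'$ occurs and $\operatorname{diam}\mathcal Y>\delta r$.

On this event, a closed path in $\Omega$ joins the two closed arcs. Together with \eqref{outside}, this shows that the clusters of $\theta$ and $\theta'$ in $B(R/2)$ form a pair as above. All sites of $\mathcal Y$ are bridges of this pair. A bridge that is neither in $\Omega$ nor adjacent to it would give a link forbidden by \eqref{outside}. So the set of bridges of the pair is contained in $B(x,\Lambda r)$ and has diameter greater than $\delta r$.

A given pair has this property for at most $C$ choices of $(i,x)$: the diameter of its set of bridges leaves boundedly many choices of $i$, and the position of that set then leaves boundedly many choices of $x$. Taking expectations gives \eqref{sumG}.

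\emph{Step 4: conclusion.} Put $u_i=\Lambda^{2i}\beta(r_i,R)$. By \eqref{irreg} and independence,
\[
u_i\le\Lambda^{2i}P(G_i)+\tfrac12u_{i-1}\qquad(2\le i\le i^*).
\]
With \eqref{sumG}, this gives $\sum_{i=1}^{i^*}u_i\le C_1$ for an absolute constant $C_1$. Let $i_0=\lceil2C_1\rceil$ and $\kappa=\log2/(i_0\log\Lambda)$. Whenever $\Lambda^{-i_0}R\ge C_02^j$, there is therefore an $i\in\{1,\dots,i_0\}$ with
\[
\beta(\Lambda^{-i}R,R)\le\tfrac12\Lambda^{-2i}\le(\Lambda^{-i})^{2+\kappa}.
\]
Apply this repeatedly, moving inwards from $R$ until the radius is within a constant factor of $r$, and use \eqref{submult}.
\end{proof}

\subsection{Comparison with the weighted Bernoulli sum}

\begin{lemma}\label{compare}
\begin{enumerate}
\item[(a)] For $0\le J<K$,
\[
T_{2^K}-T_{2^J}\ge S_K-S_J-w_JN_{J+1}-[X]_{J,K}.
\]
\item[(b)] There are a random variable $\Xi$ with all moments finite, and random variables $Y_K\ge0$, such that for all $K$,
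\[
T_{2^K}\le S_K+\Xi+w_KN_{K+1}+Y_K .
\]
Moreover, $\sup_KY_K<\infty$ a.s. If $q\ge1$ and $Et(v)^q<\infty$, then $\|Y_L\|_q\le C$ for every random index $L$ that is a function of the set of open sites.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For every site $v$,
\[
t(v)\ge\sum_{j=J}^{K-1}(w_j-w_{j+1})\mathbf 1\{\omega_v>p_j\}+w_K\mathbf 1\{\omega_v>p_K\}.
\]
Let $J\le j\le K$, and take a maximal family of disjoint $p_j$-closed circuits in $B(2^j)$. Those that meet $B(2^J)$ either lie in it or meet $A_{J+1}$, so there are at most $c_{2^J}+N_{J+1}$ of them. A path from $0$ to $\partial B(2^K)$ crosses all the others after its first visit to $\partial B(2^J)$. That part of the path thus has at least $c_{2^j}-X_j-c_{2^J}-N_{J+1}$ sites that are $p_j$-closed. Multiply by the coefficients above and sum over $j$.

(b) \emph{Step 1: many good annuli.} With $\kappa$ and $C$ from Lemma \ref{link}, fix $\vartheta>0$ such that $(2+\kappa)(1-\vartheta)>2$. Then fix $\lambda=2^\ell$ so large that
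\[
2\lambda^2(C\lambda^{-2-\kappa})^{1-\vartheta}\le\tfrac12 .
\]
Let $k,m\ge1$ satisfy $j:=k-\ell m-3\ge1$. Cover $A_k$ by $O(\lambda^{2m})$ balls $B(x,2^j)$ with $x\in A_k$. With each center $x$ associate the $m$ disjoint annuli
\[
A(x;\lambda^i2^j,\lambda^{i+1}2^j),\qquad 0\le i<m.
\]
They lie in $B(x,2^{k-3})\subset A_{k-1}\cup A_k\cup A_{k+1}$. Let $\mathcal E_{k,m}$ be the event that $N_{k-1}+N_k+N_{k+1}\le\vartheta m$ and that every center has more than $\vartheta m$ annuli that are $p_j$-good. Lemmas \ref{count} and \ref{link} and a union bound give
\[
P(\mathcal E_{k,m}^c)\le Ce^{-cm}+O(\lambda^{2m})\,2^m(C\lambda^{-2-\kappa})^{(1-\vartheta)m}\le Ce^{-cm}.
\]
Set $g_k:=\ell m+3$ for the least admissible $m$ such that $\mathcal E_{k,m}$ holds. If there is no such $m$, set $g_k:=k$. Then $0\le g_k\le k$, and uniformly in $k$,
\begin{equation}\label{gap}
P(g_k\ge s)\le Ce^{-cs}.
\end{equation}

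\emph{Step 2: a cheap geodesic.} Among the geodesics for $c_{2^{K+1}}$, let $\gamma$ minimize the sum of $\min(\omega_v,p_0)$ over its closed sites, with ties broken by a fixed rule. Let $\nu_k$ be the number of its closed sites in $A_k$. These sites lie on disjoint closed circuits, so
\begin{equation}\label{nu}
\nu_k\le N_k,\qquad \nu_0+\dots+\nu_k\le c_{2^k}+N_{k+1}.
\end{equation}

We claim that if $k\le K$ and $g_k<k$, then every closed site $v\in\gamma\cap A_k$ has $\omega_v\le p_j$, where $j=k-g_k\ge1$. Suppose not, and choose a center $x$ with $v\in B(x,2^j)$. By \eqref{nu} and the definition of $g_k$, one of the $p_j$-good annuli around $x$ contains no closed site of $\gamma$. Both endpoints of $\gamma$ lie outside $B(x,2^{k-3})$. So $\gamma$ crosses this annulus along an open arm before visiting $v$, and along another one afterwards.

A $p_j$-link joins these two arms. Use it to bypass $v$, and erase loops. The new path has lost the closed site $v$ and has gained at most one closed site, whose label is at most $p_j<\min(\omega_v,p_0)$. It is therefore a geodesic with a smaller sum. This contradiction proves the claim.

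\emph{Step 3: the cost.} Call $v$ \textbf{heavy} if $\omega_v>p_0$. Let $Y_K$ be the total passage time of the heavy sites of $\gamma\cap B(2^K)$. By the claim, any other closed site of $\gamma\cap A_k$, $k\le K$, has $t(v)\le w_{k-g_k}$. Hence
\[
T_{2^K}\le\sum_{k=0}^Kw_k\nu_k+\sum_{k\ge0}N_k(w_{k-g_k}-w_k)+Y_K .
\]
By \eqref{nu} and summation by parts, the first sum is at most $S_K+[(N_{j+1})_j]_K$. So the asserted inequality holds with
\[
\Xi:=\sum_{j\ge0}(w_j-w_{j+1})N_{j+1}+\sum_{k\ge0}N_k(w_{k-g_k}-w_k).
\]
The first series has all moments by \eqref{tame}. By \eqref{gap} and H\"older's inequality, the $L^q$ norm of the second is at most
\[
\sum_{s\ge1}\sum_{k\ge s}(w_{k-s}-w_k)\,\bigl\|N_k\mathbf 1\{g_k=s\}\bigr\|_q\le C\sum_{s\ge1}s\,w_0\,e^{-cs}<\infty .
\]

Finally, the heavy sites counted by $Y_K$ lie in annuli $A_k$ with $g_k=k$. By \eqref{gap}, there are a.s.\ only finitely many such $k$, so $\sup_KY_K<\infty$. The number of these sites is at most $\sum_kN_k\mathbf 1\{g_k=k\}$, which has all moments. Condition on the variables $\min(\omega_v,p_0)$, $v\in\mathbb V$. They determine $L$, the corresponding path $\gamma$ and its heavy sites. The label of each heavy site is then uniform on $(\frac34,1)$, so its passage time has $q$th moment at most $4Et(v)^q$. Minkowski's inequality gives the bound on $\|Y_L\|_q$.
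\end{proof}

\subsection{Limit theorems for the weighted sum}

\begin{lemma}\label{sum}
We have $ES_K=\mu M(2^K)+O(1)$. If $V(\infty)<\infty$, then $S_K-\mu M(2^K)$ converges a.s. If $V(\infty)=\infty$, then with $s_K^2:=\sigma^2V(2^K)$,
\[
\Var S_K\sim s_K^2,\qquad \frac{S_K-ES_K}{s_K}\dto N(0,1),\qquad \limsup_{K\to\infty}\frac{\pm(S_K-ES_K)}{\sqrt{2s_K^2\log\log s_K^2}}=1\ \text{ a.s.}
\]
\end{lemma}

\begin{proof}
Since $Q$ is monotone, $(\log2)\sum_{k\le K}w_k-M(2^K)$ converges to a finite limit, and $V(2^K)=V_K\log2+O(1)$. By Lemma \ref{mean}, the sequence $e_j:=Ec_{2^j}-\mu(j+1)\log2$ is bounded, and
\[
ES_K=\mu(\log2)\sum_{k\le K}w_k+[e]_K .
\]
Thus $ES_K-\mu M(2^K)$ is bounded, and it converges if $V(\infty)<\infty$.

Let $\mathcal F_k$ be generated by the open and closed states in $B(2^k)$, with $\mathcal F_{-1}$ trivial. Call a tame adapted sequence $(\xi_k)$ \textbf{local} if, for every $q$ and all $0\le m\le k$, resampling the states in $B(2^{k-m})$ changes $\xi_k$ by at most $Ce^{-cm}$ in $L^q$. Sums and products of local sequences are local. For a local sequence,
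\begin{equation}\label{mix}
\bigl\|E[\xi_k\mid\mathcal F_j]-E\xi_k\bigr\|_q\le Ce^{-c(k-j)}\qquad(j\le k).
\end{equation}
The sequence $(\Delta_k)$ is local, by (P1) and Lemma \ref{count}. Indeed, if $A(2^{k-m},2^{k-1})$ contains an open circuit, then $\Delta_k$ does not depend on the states inside that circuit. Define
\[
R_k:=\sum_{j>k}\bigl(E[\Delta_j\mid\mathcal F_k]-E\Delta_j\bigr),\qquad D_k:=\Delta_k-E\Delta_k+R_k-R_{k-1}.
\]
By \eqref{mix}, $(R_k)$ is tame. Resampling $B(2^{k-m})$ changes the $j$th term of $R_k$ by at most $Ce^{-c(j-k+m)}$ in $L^q$. So $(R_k)$ is local, and hence so are $(D_k)$ and $(D_k^2)$. Moreover $E[D_k\mid\mathcal F_{k-1}]=0$ and $R_{-1}=0$, and we have
\begin{equation}\label{mart}
c_{2^K}-Ec_{2^K}=\sum_{k=0}^KD_k-R_K,\qquad S_K-ES_K=\sum_{k=0}^Kw_kD_k-[R]_K .
\end{equation}
If $V(\infty)<\infty$, the martingale $\sum_kw_kD_k$ is bounded in $L^2$. So $S_K-ES_K$ converges a.s.\ by \eqref{tame}.

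Now let $V(\infty)=\infty$. Yao \cite{Y18} proved that the Bernoulli passage time from $0$ to the Euclidean circle of radius $n$ has variance $(\sigma^2+o(1))\log n$; see also \cite[Theorem 1]{Y19}. For $n=2^K$, that time differs from $c_{2^K}$ by at most $N_K+N_{K+1}$. So the first identity in \eqref{mart} gives
\[
\sum_{k\le K}ED_k^2\sim\sigma^2K\log2 .
\]
The weights $w_k^2$ are nonincreasing and have a divergent sum. Summation by parts therefore yields
\[
\sum_{k\le K}w_k^2ED_k^2\sim\sigma^2V_K\log2\sim s_K^2 .
\]
Since $[R]_K$ is bounded in $L^2$, we get $\Var S_K\sim s_K^2$.

By \eqref{mix}, $|\Cov(D_j^2,D_k^2)|\le Ce^{-c|j-k|}$. Thus $\Sigma_K:=\sum_{k\le K}w_k^2D_k^2$ has variance at most $C\sum_{k\le K}w_k^4\le CV_K$. Apply Chebyshev's inequality and the Borel--Cantelli lemma along a subsequence with $V_{K_i}\sim i^2$, and use the monotonicity of $\Sigma_K$. This gives
\[
\Sigma_K/s_K^2\to1\ \text{ a.s.}\qquad\text{Also}\qquad \sum_{k\ge1}s_k^{-4}E(w_kD_k)^4\le C\sum_{k\ge1}\frac{w_k^2}{V_k^2}<\infty .
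\]
A martingale whose variance is asymptotic to $s_K^2\to\infty$ and whose differences have these two properties satisfies the CLT and the law of the iterated logarithm; see \cite[Theorem 3.2]{HH} and \cite[Theorem 1]{HeS}. By \eqref{tame}, $[R]_K=o(s_K)$ a.s., so \eqref{mart} transfers both results to $S_K$.
\end{proof}

\section{Proof of theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge3$, choose $K$ with $2^{K+1}<n\le2^{K+2}$. Then
\begin{equation}\label{dyadic}
0\le M(n)-M(2^K)\le2w_K,\qquad 0\le V(n)-V(2^K)\le2w_K^2 .
\end{equation}
A prime will indicate a quantity defined around the site $n$ instead of $0$. The balls $B(2^K)$ and $B(n,2^K)$ are disjoint. So $S_K'$ is an independent copy of $S_K$, and $T'_{2^K}$ is an independent copy of $T_{2^K}$.

Let $L=L(K)$ be the least integer such that $A(2^{K+2},2^{L-1})$ contains an open circuit. By (P1), $L-K$ has an exponential tail, uniformly in $K$. This circuit surrounds $0$ and $n$, meets the half-plane $\{\operatorname{Re}v\ge n\}$, and lies in $B(2^L)\cap B(n,2^L)$. Therefore
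\begin{equation}\label{sandwich}
T_{2^K}\le b_{0,n}\le T_{2^L},\qquad T_{2^K}+T'_{2^K}\le a_{0,n}\le T_{2^L}+T'_{2^L}.
\end{equation}
The first pair of inequalities also holds for any random variable between $T_{\lceil n/2\rceil}$ and $T_{2n}$. It is all we use about $b_{0,n}$, which proves the last sentence of the theorem.

We have $0\le S_L-S_K\le w_K(N_{K+1}+\dots+N_L)$. By Lemma \ref{count} and H\"older's inequality, $N_{K+1}+\dots+N_{L+1}$ is tame in $K$. Apply Lemma \ref{compare}(a) with $J=0$, using $S_0\le w_0N_0$ and Lemma \ref{near}, and apply Lemma \ref{compare}(b) at the index $L$. This gives a random variable $\widetilde\Xi$ with all moments and a tame sequence $(\zeta_K)$ such that
\begin{equation}\label{final}
|b_{0,n}-S_K|\le\widetilde\Xi+w_K\zeta_K+Y_L .
\end{equation}
In the same way, $|a_{0,n}-S_K-S_K'|$ is at most the right side of \eqref{final} plus its primed analogue. It follows that both differences are tight, and that they are bounded in $L^q$ if $Et(v)^q<\infty$ and $q\ge1$.

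\emph{Proof of (ii) and (iii).} Statement (ii) follows from the case $q=1$, Lemma \ref{sum} and \eqref{dyadic}. Now let $V(\infty)=\infty$. The two central limit theorems follow from tightness, Lemma \ref{sum} and the independence of $S_K$ and $S_K'$. The variance asymptotics follow from the case $q=2$ and the triangle inequality in $L^2$. By \eqref{tame} and $\sup_KY_K<\infty$, the right side of \eqref{final} is a.s.\ $o(V_K^{1/2})$. So the law of the iterated logarithm carries over from $S_K$ to $b_{0,n}$.

\emph{Proof of (iv).} Let $V(\infty)<\infty$, and put $\Theta_K:=T_{2^K}-S_K$. By Lemma \ref{compare}(b) and \eqref{tame}, $\sup_K\Theta_K<\infty$ a.s. By Lemma \ref{compare}(a),
\[
\inf_{K>J}\Theta_K\ge\Theta_J-w_JN_{J+1}-\sup_{K>J}[X]_{J,K}.
\]
By Lemma \ref{near} and \eqref{tame}, the last two terms tend to $0$ a.s.\ as $J\to\infty$. Hence $\Theta_K$ converges a.s.\ to a finite limit. With Lemma \ref{sum}, this shows that $T_{2^K}-\mu M(2^K)$ converges a.s.\ to a finite random variable $Z$.

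By \eqref{tame} again, $0\le M(2^L)-M(2^K)\le w_K(L-K)\to0$ a.s. So \eqref{dyadic} and \eqref{sandwich} give $b_{0,n}-\mu M(n)\to Z$ a.s.

For each fixed $m$, we have $T_{2^{K+m}}-T_{2^K}\to0$ a.s. By translation invariance and the tightness of $L-K$, both $T_{2^L}-T_{2^K}$ and $T'_{2^L}-T'_{2^K}$ tend to $0$ in probability. By \eqref{sandwich}, so does $a_{0,n}-T_{2^K}-T'_{2^K}$. Independence now gives the limit law of $a_{0,n}-2\mu M(n)$.

\emph{Proof of (i).} Let $M(\infty)=\infty$. Since $V(n)\le w_0M(n)$, the first two limits follow from (iii) if $V(\infty)=\infty$, and from (iv) otherwise. We also have $T_n/M(n)\to\mu$ a.s. As $a_{0,n}\ge T_n$, the lower limit of $a_{0,n}/M(n)$ is at least $\mu$.

For the reverse inequality we argue as in \cite{Y14}. By RSW and independence, a.s.\ infinitely many of the annuli $A_k$ contain an open circuit. Such a circuit passes through an integer $n\in(2^{k-1},2^k]$, and for this $n$ we have $a_{0,n}\le T_{2^k}$. Since $M(2^k)-M(n)=O(1)$, the lower limit equals $\mu$.
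\end{proof}

\end{document}
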